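\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\def\O{{\mathcal{O}}}
\def\L{{\mathcal{L}}}
\def\M{{\mathcal{M}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\E{{\mathcal{E}}}
\def\F{{\mathcal{F}}}
\def\G{{\mathcal{G}}}
\def\N{{\mathcal{N}}}
\def\V{{\mathcal{V}}}
\def\Y{{\mathcal{Y}}}
\def\Z{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[The Albanese map and the Frobenius push-forward]{The Albanese map and the Frobenius push-forward of the structure sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

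\begin{document}
\tolerance=9999

\begin{abstract}
Let $X$ be a smooth projective variety of characteristic $p>0$ such that $F^e_*\O_X$ is a direct sum of line bundles for one integer $e$ with $p^e>2$. Assuming nothing on $K_X$, we prove that the Albanese map of $X$ is a smooth fibration over an ordinary abelian variety with rationally chain connected fibers. For every $p$ and $e$, we show that the fibers need not be toric, nor isomorphic to one another.
\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}
Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic $p>0$. We study the condition that the vector bundle $F^e_*\O_X$ is a direct sum of line bundles. It holds for every $e$ if $X$ is a toric variety \cite{Tho00} or an ordinary abelian variety. Achinger characterized the first class by imposing the same condition on $F_*\L$ for all line bundles $\L$ \cite{Ach15}. Sannai and Tanaka characterized the second class, among varieties with pseudo-effective $K_X$, by using infinitely many $e$ \cite{ST16}. Ejiri and Sannai then showed that one exponent is enough:

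\begin{thm}[\textup{\cite[Theorem 1.2]{ES19}}]\label{thm:ES}
Let $X$ be a smooth projective variety with pseudo-effective $K_X$, and let $p^e>2$. Then $F^e_*\O_X$ is a direct sum of line bundles if and only if $X$ is an ordinary abelian variety.
\end{thm}

What remains true without the hypothesis on $K_X$? In \cite[Section 3]{Ach15}, Achinger asked for a structure theorem, both when $F_*\O_X$ is a direct sum of line bundles and when $F^e_*\O_X$ is one for all large $e$. In the latter case, he suggested that the Albanese map is a toric fibration over an ordinary abelian variety. Our main theorem removes the hypothesis on $K_X$ from Theorem~\ref{thm:ES}, and keeps the single exponent:

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety such that $F^e_*\O_X$ is a direct sum of line bundles for one integer $e$ with $p^e>2$. Let $a:X\to A$ be the Albanese map. Then the following hold:
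\begin{itemize}
\item $A$ is ordinary, and $X$ has exactly $p^{\dim A}$ $p$-torsion line bundles.
\item $a$ is smooth and surjective.
\item Every closed fiber $Y$ of $a$ is rationally chain connected and simply connected, and $F^e_*\O_Y$ is a direct sum of line bundles.
\end{itemize}
\end{thm}

If $K_X$ is pseudo-effective, then $X$ has $p^{\dim X}$ $p$-torsion line bundles \cite[Proposition 3.2]{ES19}, so $a$ is an isomorphism. The bound $p^e>2$ is sharp, as $F$-split Igusa surfaces show \cite[Section 6]{ES19}. Ejiri proved that the Albanese map of any $F$-split variety is an algebraic fiber space over an ordinary abelian variety \cite{Eji19}, so the main new points are the smoothness of $a$ and the nature of its fibers. For structure theorems of a similar shape when $T_X$ is nef, see \cite{KW23,EY23}.

In view of Theorem~\ref{thm:ES}, one would hope that a fixed exponent already forces a toric fibration. The exponent $e=1$ does not, because of certain quadrics \cite[Observation 2]{Ach15}, but these quadrics are excluded by $e=2$. We prove that no exponent works:

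\begin{thm}\label{thm:examples}
Let $e>0$ be any integer and set $N:=p^e+p^{e-1}$.
\begin{itemize}
\item[(1)] There is a smooth projective rational variety $X$ of dimension $N$ such that $F^e_*\O_X$ is a direct sum of line bundles and $X$ is not toric.
\item[(2)] There is a smooth projective variety $X$ of dimension $N+2$ such that $F^e_*\O_X$ is a direct sum of line bundles and the Albanese map of $X$ has two non-isomorphic closed fibers.
\end{itemize}
\end{thm}

Thus, in Theorem~\ref{thm:main}, ``rationally chain connected'' cannot be replaced by ``toric'', and ``smooth'' cannot be replaced by ``locally trivial'', however large $e$ is. We leave open whether these replacements are possible when $p^e$ is large compared with $\dim X$.

The proof of Theorem~\ref{thm:ES} in \cite{ES19} starts by showing that the logarithmic $1$-forms attached to $p$-torsion line bundles trivialize $\Omega^1_X$. We show that, in general, they trivialize the cotangent bundle of the base of a fibration:

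\begin{thm}\label{thm:fibration}
Let $X$ be a smooth projective variety such that $F^e_*\O_X$ is a direct sum of line bundles for some $e>0$. Then there is a smooth surjective morphism $f:X\to W$ to a smooth projective variety with the following properties:
\begin{itemize}
\item $\Omega^1_W$ is trivial, $F^e_*\O_W$ is a direct sum of line bundles, and $X$ has exactly $p^{\dim W}$ $p$-torsion line bundles.
\item Every closed fiber $Y$ of $f$ is rationally chain connected and simply connected, and $F^e_*\O_Y$ is a direct sum of line bundles.
\end{itemize}
\end{thm}

Theorem~\ref{thm:main} follows by applying Theorem~\ref{thm:ES} to $W$.

Here is an outline of the proof of Theorem~\ref{thm:fibration}. The $p$-torsion line bundles permute the isomorphism classes of the summands of $F_*\O_X$ freely. This implies that their $1$-forms define a foliation $\F$ without singularities (Section~\ref{section:torsion}). We identify $\F$ with the positive part of $T_X$ (Section~\ref{section:tangent}). Here we use the strong semistability theorem from the work of Jovinelly, Lehmann and Riedl on the rational chain connectedness of globally $F$-regular varieties \cite{JLR26}. Bend-and-break and a theorem of Esnault then show that $\F$ is the relative tangent bundle of the maximal rationally chain connected fibration, and that a general fiber $Y$ has $\chi(\O_Y)=1$ (Section~\ref{section:mrc}). Finally, this value of $\chi$ prevents the fibers from degenerating (Section~\ref{section:alb}). The examples are constructed in Section~\ref{section:eg}.

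\section{Notation}\label{section:notat}
A \textit{variety} is an integral separated scheme of finite type over $k$, and $F$ is the absolute Frobenius map. For $q=p^e$, we regard $F^e_*\O_X$ as the sheaf of rings $\O_X$ on which a function $h$ acts by $h^q$. We write $\Pic(X)[q]$ for the group of $q$-torsion line bundles. A vector bundle is \textit{totally decomposable} if it is a direct sum of line bundles. On a projective variety, this property passes to direct summands by the Krull--Schmidt theorem \cite{Ati56}.

Let $X$ be a smooth projective variety of dimension $n$ with function field $K$. Degrees and slopes are taken with respect to a fixed very ample divisor $H$. We use the following facts on a torsion-free sheaf $\E$.
\begin{itemize}
\item[(S1)] For some $m\ge0$, the Harder--Narasimhan factors of $F^{m*}\E$ are strongly semistable \cite[Theorem 2.7]{Lan04}.
\item[(S2)] Modulo torsion, a tensor product of strongly semistable sheaves is strongly semistable \cite[Theorem 3.23]{RR84}.
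\item[(S3)] There are $a_1,\ldots,a_{n-1}>0$ such that $\mu_{\min}(\E|_C)=a_1\cdots a_{n-1}\mu_{\min}(\E)$ for a general curve $C$ cut out on $X$ by hypersurfaces of degrees $a_1,\ldots,a_{n-1}$ \cite{MR82}.
\end{itemize}

For a field $K'$ with $K^p\subseteq K'\subseteq K$, let $\N(K')\subseteq\Omega^1_X$ be the saturated subsheaf generically spanned by $dK'$. If its rank is $r$, then $[K':K^p]=p^r$, and $K'$ consists of the $h\in K$ such that $dh$ is a rational section of $\N(K')$. The annihilators of the sheaves $\N(K')$ are exactly the saturated subsheaves of $T_X$ closed under brackets and $p$-th powers. Where $\N(K')$ is a subbundle, there are local coordinates $x_1,\ldots,x_n$ with $\O_X\cap K'=\O_X^p[x_1,\ldots,x_r]$. See \cite[Section 2]{Eke87}.

\section{Torsion line bundles and direct summands}\label{section:torsion}
Let $X$ be a smooth projective variety with function field $K$, and let $q=p^e$. Take $\L=\O_X(D)\in\Pic(X)[q]$ and $s\in K$ with $(s)=qD$. We set
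$$\B_\L:=F^e_*\O_X\cap K^qs.$$
This is the image of the injection $\L\to F^e_*\O_X$, $h\mapsto h^qs$. It depends only on the class of $\L$, and it is locally generated by a unit. Hence multiplication gives isomorphisms
\begin{equation}\label{eq:mult}
\B_\L\otimes\B_{\L'}\cong\B_{\L\otimes\L'}\quad\text{and}\quad \B_\L\otimes F^e_*\O_X\cong F^e_*\O_X.
\end{equation}
For a subgroup $G\subseteq\Pic(X)[q]$, we obtain a subalgebra $\B_G:=\sum_{\L\in G}\B_\L$. The first two parts of the next lemma are essentially contained in \cite[Sections 3 and 4]{ST16}.

\begin{lem}\label{lem:summands}
Assume that $F^e_*\O_X=\bigoplus_i\theta_i$ with line bundles $\theta_i$. Let $G$ be a subgroup of $\Pic(X)[q]$.
\begin{itemize}
\item[(1)] $X$ is $F$-split, and $F_*\O_X$ is totally decomposable.
\item[(2)] We have $H^0(X,\theta_i^{-q})\ne0$, so $\deg\theta_i\le0$. The summands of degree zero are the $\B_\L$ with $\L\in\Pic(X)[q]$, each occurring once.
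\item[(3)] There is a totally decomposable subbundle $\V\subseteq F^e_*\O_X$ such that the multiplication map $\B_G\otimes\V\to F^e_*\O_X$ is an isomorphism.
\item[(4)] Let $f:U\to W$ be a smooth morphism from an open subset of $X$ to a smooth variety. Suppose that $f^*F^e_*\O_W$ maps isomorphically onto $\B_G|_U$. Then $F^e_*\O_Y\cong\V|_Y$ for every closed fiber $Y$ of $f$.
\end{itemize}
\end{lem}
\begin{proof}
(1) The first assertion is \cite[Lemma 3.2]{ST16}. It implies that $F_*\O_X$ is a direct summand of $F^e_*\O_X$.

(2) We have $H^0(X,\theta_i^{-q})=\Hom(\theta_i,F^e_*\O_X)\ne0$. In particular, $\theta_i$ is $q$-torsion if its degree is zero. Conversely, let $\L$ be $q$-torsion. It is a direct summand by (1) and \eqref{eq:mult}. Since $\Hom(\L,F^e_*\O_X)$ is one-dimensional, exactly one $\theta_i$ is isomorphic to $\L$, and it equals $\B_\L$.

(3) By \eqref{eq:mult}, the multiplicity of a line bundle in $F^e_*\O_X$ is constant on each coset of $G$ in $\Pic(X)$. Choose one class in each coset, and let $\V$ be the sum of the $\theta_i$ in the chosen classes. Then $\B_G\otimes\V$ and $F^e_*\O_X$ have the same rank. For $\L\in G$, the map $j_\L:\B_\L\otimes\V\to F^e_*\O_X$ has a retraction $r_\L$ by \eqref{eq:mult}. The endomorphism $(r_{\L'}\circ j_\L)_{\L',\L}$ of $\B_G\otimes\V$ is the identity plus a matrix of maps between non-isomorphic line bundles. A nonzero map of this kind strictly increases the degree, so that matrix is nilpotent. Hence $\B_G\otimes\V\to F^e_*\O_X$ is a split injection, and thus an isomorphism.

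(4) By (3), we have $F^e_*\O_U\cong f^*F^e_*\O_W\otimes\V|_U$ as $f^*F^e_*\O_W$-modules. It suffices to divide both sides by the maximal ideal of $F^e_*\O_W$ at $f(Y)$.
\end{proof}

Now assume that $F_*\O_X$ is totally decomposable. Set $G:=\Pic(X)[p]$ and $\B:=\B_G\subseteq F_*\O_X$. Let $\O_X(D_1),\ldots,\O_X(D_g)$ be an $\mathbb F_p$-basis of $G$, and take $s_i\in K$ with $(s_i)=pD_i$. Locally, $s_i$ is a unit $u_i$ times a $p$-th power. Hence, as in \cite{ES19}, the form $\omega_i:=ds_i/s_i=du_i/u_i$ is regular.

\begin{prop}\label{prop:forms}
The forms $\omega_1,\ldots,\omega_g$ are linearly independent at every point of $X$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:summands} (3), the sheaf of regular rings $F_*\O_X$ is locally free over $\B$. Regularity descends along faithfully flat maps, so $\Spec_X\B$ is smooth of dimension $n$. Locally, $\B\cong\O_X[z_1,\ldots,z_g]/(z_1^p-u_1,\ldots,z_g^p-u_g)$. By the Jacobian criterion, $du_1,\ldots,du_g$ are independent at every point.
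\end{proof}

Let $\G\subseteq\Omega^1_X$ be the trivial subbundle spanned by the $\omega_i$. Its annihilator $\F\subseteq T_X$ is a subbundle of rank $d:=n-g$, and we have
\begin{equation}\label{eq:F}
0\to\F\to T_X\to\O_X^{\oplus g}\to0.
\end{equation}
The generic stalk of $\B$ is $K^p(s_1,\ldots,s_g)$, and $\G=\N(K^p(s_1,\ldots,s_g))$. We keep this notation, and the assumption on $F_*\O_X$, until the end of Section~\ref{section:alb}.

\section{The positive part of the tangent bundle}\label{section:tangent}
In this section, we show that $\F$ is positive on a suitable curve.

\begin{lem}\label{lem:degree}
Let $K'$ be a field with $K^p\subseteq K'\subseteq K$. Then $\deg\N(K')\le0$, and equality implies $\N(K')\subseteq\G$.
\end{lem}
\begin{proof}
Set $\N:=\N(K')$, $r:=\rank\N$ and $\A:=F_*\O_X\cap K'$. Outside a closed subset of codimension at least two, we have locally $\A=\O_X^p[x_1,\ldots,x_r]$, and so
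$$F^*\A=\O_X[\xi_1,\ldots,\xi_r]/(\xi_1^p,\ldots,\xi_r^p),\qquad \xi_i:=1\otimes x_i-x_i\otimes1.$$
Filter $F^*\A$ by the powers of the kernel of the multiplication map $F^*\A\to\O_X$. The associated graded algebra is the symmetric algebra of $\N$ modulo the $p$-th powers of sections of $\N$. Its determinant is $(\det\N)^{p^r(p-1)/2}$. Therefore
$$p\deg\A=\frac{p^r(p-1)}{2}\deg\N.$$
By Lemma~\ref{lem:summands} (2), a subsheaf of $F_*\O_X$ has degree at most zero, and it lies in $\B$ if its degree is zero. This gives both assertions.
\end{proof}

The next proposition holds on all projective $F$-split varieties by \cite{JLR26}. For completeness, we include a proof in our situation.

\begin{prop}[\textup{\cite[Section 3]{JLR26}}]\label{prop:strong}
Every semistable torsion-free sheaf $\E$ on $X$ is strongly semistable.
\end{prop}
\begin{proof}
Take the least $m$ as in (S1), and suppose that $m>0$. By Cartier descent and the minimality of $m$, some step $\mathcal S$ of the Harder--Narasimhan filtration of $F^{m*}\E$ is not preserved by the canonical connection. With $\mathcal Q:=F^{m*}\E/\mathcal S$, we obtain a nonzero map $\beta:\mathcal S\otimes\mathcal Q^\vee\to\Omega^1_X$. By (S2), its image has positive degree.

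At the generic point, choose a horizontal basis $(e_j)$ of $F^{m*}\E$. After reordering it, $\mathcal S$ has a basis of the form $e_i+\sum_{j>t}a_{ij}e_j$ with $1\le i\le t$. Then the image of $\beta$ is generically spanned by the $da_{ij}$, so its saturation is $\N(K^p(a_{ij}))$. This contradicts Lemma~\ref{lem:degree}.
\end{proof}

\begin{prop}\label{prop:positive}
If $\F\ne0$, then $\mu_{\min}(F^{m*}\F)=p^m\mu_{\min}(\F)>0$ for all $m\ge0$.
\end{prop}
\begin{proof}
The equality follows from Proposition~\ref{prop:strong}. Let $\F'$ be the step of the Harder--Narasimhan filtration of $T_X$ made up of the factors of positive slope. By Proposition~\ref{prop:strong} and (S2), there is no nonzero map from $\F'\otimes\F'$ or $F^*\F'$ to $T_X/\F'$. Hence $\F'$ is closed under brackets and $p$-th powers, and $(T_X/\F')^\vee=\N(K')$ for some $K'$. This sheaf has non-negative degree, so it lies in $\G$ by Lemma~\ref{lem:degree}. Thus $\F\subseteq\F'$. Conversely, $\F'$ maps to zero in the trivial bundle $T_X/\F$. Hence $\F=\F'$.
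\end{proof}

The curve in (S3) depends on the sheaf, whereas we need one curve for all $F^{m*}\F$. To find it, we apply a standard estimate for Frobenius pullbacks (cf.~\cite[Section 2]{Lan04}) on the universal curve.

\begin{lem}\label{lem:curve}
Assume that $k$ is uncountable and $\F\ne0$. Then a very general complete intersection curve $C\subseteq X$ of suitable degrees satisfies $\mu_{\min}(F^{m*}\F|_C)\to\infty$ as $m\to\infty$.
\end{lem}
\begin{proof}
If $n=1$, we take $C=X$. Let $n\ge2$, and embed $X$ in a projective space $\PP$ by $H$. Choose $c\ge1$ such that $T_X(cH)$ is globally generated, and set $b:=(d-1)c$. By Proposition~\ref{prop:positive}, there is an $m_0$ with $\mu_{\min}(F^{m_0*}\F)\ge(b+1)H^n$. Take $a_1,\ldots,a_{n-1}$ as in (S3) for $F^{m_0*}\F$, and set $\delta:=a_1\cdots a_{n-1}H^n$.

Let $\mathbb A$ be the affine space $\prod_iH^0(\PP,\O(a_i))$, let $\mathcal C\subseteq X\times\mathbb A$ be the universal intersection, and let $\Gamma$ be the generic fiber of $\mathcal C\to\mathbb A$. Then
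\begin{equation}\label{eq:start}
\mu_{\min}(F^{m_0*}\F|_\Gamma)\ge(b+1)\delta.
\end{equation}
Over $X$, the variety $\mathcal C$ is the total space of $\bigoplus_iM_i|_X$, where $M_i$ is the kernel of $H^0(\PP,\O(a_i))\otimes\O_\PP\to\O(a_i)$. The bundle $M_i(1)$ is globally generated, since the relations among the monomials of degree $a_i$ are generated by linear ones. Hence $\mathcal C$ is smooth, and $T_{\mathcal C}(cH)$ is an extension of two globally generated bundles.

We claim that every vector bundle $\V$ of rank $d$ on $\Gamma$ satisfies
\begin{equation}\label{eq:step}
\mu_{\min}(F^*\V)\ge p\,\mu_{\min}(\V)-b\delta.
\end{equation}
As $\Gamma$ is a localization of $\mathcal C$, the bundle $F^*\V$ has a canonical connection with values in $\Omega^1_{\mathcal C/k}|_\Gamma$, for which Cartier descent holds. Let $0=\V_0\subset\cdots\subset\V_l=F^*\V$ be the Harder--Narasimhan filtration, with slopes $\mu_1>\cdots>\mu_l$. Let $i<l$ be the largest index such that the connection preserves $\V_i$. Then $F^*\V/\V_i$ is the pullback of a quotient of $\V$, so $\mu_{i+1}\ge p\,\mu_{\min}(\V)$. For $i<j<l$, the connection gives a nonzero map $\V_j\otimes T_{\mathcal C}|_\Gamma\to F^*\V/\V_j$. Hence there is a nonzero map $\V_j(-cH)\to F^*\V/\V_j$, and so $\mu_j-\mu_{j+1}\le c\delta$. Adding these inequalities, we get \eqref{eq:step}.

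By \eqref{eq:start}, \eqref{eq:step} and induction, $\mu_{\min}(F^{(m_0+m)*}\F|_\Gamma)\ge(b+p^m)\delta$ for all $m\ge0$. Each of these countably many inequalities also holds for the fibers over a dense open subset of $\mathbb A$.
\end{proof}

\section{The maximal rationally chain connected fibration}\label{section:mrc}
The goal of this section is to show that the general leaves of $\F$ are algebraic. We assume here that $k$ is uncountable, and begin by recalling two results.

\begin{thm}[\textup{\cite[IV.5.2 and IV.5.2.1]{Kol96}}]\label{thm:mrc}
For a normal projective variety $Z$, there are a dense open subset $Z^\circ$ and a proper morphism $f:Z^\circ\to W^\circ$ with $f_*\O_{Z^\circ}=\O_{W^\circ}$ and rationally chain connected fibers, such that a very general fiber contains every rational curve on $Z$ that meets it.
\end{thm}

\begin{thm}[\textup{\cite[Theorem 1.1]{Esn03}}]\label{thm:esnault}
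Let $Y$ be a smooth projective variety with $\mathrm{CH}_0(Y_{\overline{k(Y)}})=\Z$, for instance a rationally chain connected one. Then the Witt vector cohomology $H^i(Y,\mathbb W\O_Y)\otimes\mathbb Q$ vanishes for all $i>0$.
\end{thm}

The following consequence is standard; see \cite{PZ21} for a related use of Witt vector cohomology. Its statement is invariant under extension of $k$, so it holds over any algebraically closed field.

\begin{lem}\label{lem:chi}
Let $Y$ be a smooth projective variety which is $F$-split and rationally chain connected. Then $\chi(\O_Y)=1$, and $Y$ is simply connected.
\end{lem}
\begin{proof}
The Frobenius map is injective, hence bijective, on each $H^i(Y,\O_Y)$. By the five lemma, it is bijective on each $H^i(Y,\mathbb W_m\O_Y)$, and thus on their inverse limit $M^i:=H^i(Y,\mathbb W\O_Y)$. Since $p=FV=VF$, the maps $V$ and $p$ have the same kernel and image on $M^i$. The sequence
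$$0\to\mathbb W\O_Y\xrightarrow{V}\mathbb W\O_Y\to\O_Y\to0$$
now shows that $M^i/pM^i$ has finite length. As $M^i$ is $p$-adically separated, it is finitely generated over $\mathbb W(k)$. The same sequence then gives $\chi(\O_Y)=\sum_i(-1)^i\rank M^i$, which is $1$ by Theorem~\ref{thm:esnault}.

Let $\pi:Y'\to Y$ be a connected finite \'etale cover. Then $Y'$ is $F$-split. Chains of rational curves lift along $\pi$, so the closed points of $Y'$ fall into finitely many classes under connection by such chains. By Theorem~\ref{thm:mrc}, $Y'$ is rationally chain connected. Hence $1=\chi(\O_{Y'})=(\deg\pi)\chi(\O_Y)=\deg\pi$.
\end{proof}

Let $f:X^\circ\to W^\circ$ be the fibration given by Theorem~\ref{thm:mrc} for $X$. Let $E\subseteq K$ be the function field of $W^\circ$, and let $X_\eta$ be the generic fiber. We may shrink $W^\circ$ freely, and we assume that it is smooth.

\begin{prop}\label{prop:vertical}
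The differential $df$ vanishes on $\F|_{X^\circ}$.
\end{prop}
\begin{proof}
We use the relative bend-and-break of Campana and Koll\'ar--Miyaoka--Mori (see \cite[V.2]{Kol96}). Suppose that $df|_\F\ne0$. Choose a smooth curve $C$ as in Lemma~\ref{lem:curve}, on which $df|_\F$ does not vanish identically, and a point $o\in C\cap X^\circ$ such that the fiber $Y$ through $o$ contains every rational curve meeting it. Let $\gamma$ be the genus of $C$. Let $h:C_m\to C\subseteq X$ be the $m$-th $k$-linear Frobenius map, and denote the point over $o$ again by $o$. Let $M$ be the connected component, containing $h$, of the scheme of morphisms $C_m\to X$ that send $o$ to $o$.

We first show that $f\circ h'=f\circ h$ as rational maps, for every closed point $h'\in M$. Take a smooth connected curve $B$ with a morphism to $M$, and let $\overline B$ be its smooth compactification. Resolve $C_m\times\overline B\dashrightarrow X$ by blowing up points, and call the resulting surface $S$. The fiber of $S\to C_m$ over $o$ is connected. It consists of rational curves and of the strict transform of $\{o\}\times\overline B$, which is mapped to $o$. So this fiber is mapped into $Y$. The nearby fibers are therefore mapped into the preimage of an affine neighborhood of $f(o)$, and are contracted by $f$. Thus $f\circ h'$ is constant along $B$, which proves the claim.

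By \eqref{eq:F}, the tangent space of $M$ at $h$ is
$$T:=H^0(C_m,h^*T_X(-o))=H^0(C_m,h^*\F(-o)).$$
For $m\gg0$, we have $H^1(C_m,h^*\F(-o))=0$, and so $H^1(C_m,h^*T_X(-o))$ has dimension $g\gamma$. Hence $\dim_hM\ge\dim T-g\gamma$ \cite[II.1.7]{Kol96}. The tangent space of $M_{\mathrm{red}}$ thus has codimension at most $g\gamma$ in $T$. By the claim, its elements are killed by $df$.

On the other hand, fix $g\gamma+1$ points of $C\setminus\{o\}$ at which $df|_\F$ is defined and nonzero. For $m\gg0$, the space $T$ surjects onto the direct sum of the fibers of $\F$ at these points. Hence the elements killed by $df$ form a subspace of codimension greater than $g\gamma$. This is a contradiction.
\end{proof}

By a \textit{divisorial valuation} of $E$ we mean the order of vanishing along a prime divisor on a normal variety with function field $E$.

\begin{prop}\label{prop:generic}
After shrinking $W^\circ$ and choosing the $s_i$ suitably, the following hold:
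\begin{itemize}
\item[(1)] $f$ is smooth, and $\chi(X_\eta,\O_{X_\eta})=1$.
\item[(2)] $\dim W^\circ=g$, and $s_1,\ldots,s_g$ form a $p$-basis of $E$.
\item[(3)] $v(s_i)\in p\Z$ for every $i$ and every divisorial valuation $v$ of $E$.
\end{itemize}
\end{prop}
\begin{proof}
(1) Set $w:=\dim W^\circ$. Since $[E:E^p]=p^w$, we have
\begin{equation}\label{eq:count}
\dim_EH^j(X_\eta,F_*\O_X)=p^w\dim_EH^j(X_\eta,\O_{X_\eta})
\end{equation}
for all $j$. By Proposition~\ref{prop:vertical}, $dE$ lies in the generic stalk of $\G$, so $E\subseteq K^p(s_1,\ldots,s_g)$. In other words,
$$E=H^0(X_\eta,F_*\O_X)=\bigoplus_{\L\in G}H^0(X_\eta,\B_\L).$$
A torsion line bundle on $X_\eta$ has a nonzero section only if it is trivial. Hence the kernel $G_0$ of $G\to\Pic(X_\eta)$ has order $p^w$. Choose the basis of $G$ so that its first $w$ members span $G_0$. We can then take $s_1,\ldots,s_w$ in $E$. They form a $p$-basis of $E$, since their differentials are independent.

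Shrink $W^\circ$ so that $s_1,\ldots,s_w$ are units on it. The forms $ds_i/s_i$ $(i\le w)$ on $W^\circ$ pull back to forms that are independent at every point, by Proposition~\ref{prop:forms}. So $f$ is smooth. Moreover, $f^*F_*\O_{W^\circ}$ maps onto $\B_{G_0}|_{X^\circ}$, and both are locally free of rank $p^w$. By Lemma~\ref{lem:summands} (4) and (1), the closed fibers of $f$ are $F$-split. Lemma~\ref{lem:chi} now gives $\chi(X_\eta,\O_{X_\eta})=1$.

(2) It remains to show that $G_0=G$. The $p^w$ summands $\B_\L$ with $\L\in G_0$ already account for the right-hand side of \eqref{eq:count}. Hence any $\L\in G\setminus G_0$ has no cohomology on $X_\eta$. But $\L$ is torsion, so $\chi(X_\eta,\L)=\chi(X_\eta,\O_{X_\eta})=1$. Thus there is no such $\L$.

(3) Let $R$ be the valuation ring of $v$, and let $\mathcal X$ be the normalization of the closure of $X_\eta$ in $X\times\Spec R$. It is flat and projective over $R$, so its closed fiber $\mathcal X_0$ has $\chi(\O_{\mathcal X_0})=1$. The divisor of $s_i$ on $\mathcal X$ is $v(s_i)\mathcal X_0$. It is also $p$ times the pullback of the Cartier divisor $D_i$. If $p$ does not divide $v(s_i)$, it follows that $\mathcal X_0=pD$ for a Cartier divisor $D$, which is effective by normality. Since $\O_{\mathcal X}(D)$ is torsion, we get
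$$1=\chi(\O_{\mathcal X_0})=\sum_{j=0}^{p-1}\chi(\O_D(-jD))=p\,\chi(\O_D),$$
which is absurd.
\end{proof}

\section{Smoothness of the Albanese map}\label{section:alb}
In this section, we extend $f$ to a smooth morphism on $X$, and prove Theorems~\ref{thm:fibration} and~\ref{thm:main}. In the two lemmas below, we stay in the situation of Proposition~\ref{prop:generic}. For $m\ge0$, set
$$K_m:=E\cdot K^{p^m}=K^{p^m}(s_1,\ldots,s_g)\quad\text{and}\quad\O_m:=\O_X\cap K_m.$$
The sheaf $\O_m$ is the integral closure of $\O_X^{p^m}$ in $K_m$. It is therefore the structure sheaf of a normal variety $X_m$, and we have a finite purely inseparable morphism $\rho_m:X\to X_m$.

\begin{lem}\label{lem:formal}
Let $P\in X$ be a closed point, and set $R:=\O_{X,P}$ and $R_m:=R\cap K_m$. There are formal coordinates $\widehat R=k[[x_1,\ldots,x_d,y_1,\ldots,y_g]]$ such that
$$\widehat R_m=k[[x_1^{p^m},\ldots,x_d^{p^m},y_1,\ldots,y_g]]$$
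for all $m$. In particular, $\rho_m$ is flat.
\end{lem}
\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $R$. Choose $x_1,\ldots,x_d\in\mathfrak m$ such that the $dx_j$ and the $\omega_i$ form a basis of $\Omega^1_X$ at $P$. We show by induction that $R_m$ is regular. This is clear for $m=0$.

Suppose that $R_m$ is regular, and hence factorial. By Zariski's criterion \cite[Lemma 2.45]{KM98}, the valuation of a height one prime of $R_m$ restricts on $E$ to zero or to an integer multiple of a divisorial valuation. By Proposition~\ref{prop:generic} (3), we can thus write $s_i=u_ih_i^p$ with $u_i\in R_m^\times$ and $h_i\in K_m$. Note that $u_i\in K_{m+1}$. Since $du_i/u_i=\omega_i$, the monomials in the $x_j$ and $u_i$ with exponents less than $p^l$ form a basis of $R$ over $R^{p^l}$, for every $l$. As $[K_l:K^{p^l}]\le p^{lg}$, we obtain
$$K_l=K^{p^l}(u_1,\ldots,u_g)\quad\text{and}\quad R_l=R^{p^l}[u_1,\ldots,u_g]\qquad(l\le m+1).$$
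Hence $R$ is free over $R_{m+1}$ on the monomials in the $x_j$ with exponents less than $p^{m+1}$. So $R_{m+1}$ is regular.

The above description also gives $R_m=R_{m+1}[x_1^{p^m},\ldots,x_d^{p^m}]$. Thus every element of $R_m$ is congruent modulo $\mathfrak m^{p^m}$ to an element of $R_{m+1}$. Start from the elements $u_i-u_i(P)\in R_1$ found for $m=0$, and correct them successively. In the limit, we get $y_i\in\bigcap_m\widehat R_m$ congruent to $u_i-u_i(P)$ modulo $\mathfrak m^2\widehat R$. Then $\widehat R=k[[x,y]]$ and $k[[x^{p^m},y]]\subseteq\widehat R_m$. The last two rings are equal, because $\widehat R$ is free over both with the same basis.
\end{proof}

We say that a closed subscheme of $X$ is \textit{invariant} if, for every $m$, it is the scheme-theoretic preimage of a closed subscheme of $X_m$.

\begin{lem}\label{lem:leaf}
Let $Z\subseteq X$ be a connected invariant closed subscheme of dimension $d$ with $\chi(\O_Z)=1$. Then, at every closed point $P\in Z$, the ideal of $Z$ in $\widehat\O_{X,P}$ is $(y_1,\ldots,y_g)$. In particular, $Z$ is smooth, and two such subschemes are equal if they meet.
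\end{lem}
\begin{proof}
Let $J$ and $I$ be the ideal sheaves of $Z$ and $Y:=Z_{\mathrm{red}}$. Set $J_m:=J\cap\O_m$ and $I_m:=I\cap\O_m$. We complete at $P$, and take $h=\sum_ah_a(y)x^a\in\widehat J$. Since $J=J_m\O_X$, the coefficients of $h$ in the monomial basis of $\widehat R$ over $\widehat R_m$ belong to $\widehat J$. As $m\to\infty$, the coefficient of $x^a$ converges to $h_a(y)$, so $h_a(y)\in\widehat J$. Thus $\widehat J$ is generated by an ideal of $k[[y]]$. This ideal has finite colength, because $\dim Z=d$. It follows that $\widehat I=(y_1,\ldots,y_g)$, that $Y$ is a smooth variety, and that the sheaves
$$\E_j:=(I^j+J)/(I^{j+1}+J)$$
are vector bundles on $Y$.

By Lemma~\ref{lem:formal}, we also have $I=I_m\O_X$ and $\O_m/I_m=\O_Y^{p^m}$, as both equalities can be checked on completions. The flatness of $\rho_m$ then gives
$$\E_j\cong\O_Y\otimes_{\O_Y^{p^m}}(I_m^j+J_m)/(I_m^{j+1}+J_m).$$
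So $\E_j$ is the pullback of a vector bundle by $F^m$, for every $m$. Its Chern classes of positive degree are therefore infinitely $p$-divisible, and hence numerically trivial. By the Riemann--Roch theorem,
$$1=\chi(\O_Z)=\sum_j\chi(\E_j)=\Big(\sum_j\rank\E_j\Big)\chi(\O_Y).$$
Hence $\sum_j\rank\E_j=1$, that is, $Z=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
By Lemma~\ref{lem:summands} (1), $F_*\O_X$ is totally decomposable. Assume first that $k$ is uncountable, and take $f:X^\circ\to W^\circ$ as in Proposition~\ref{prop:generic}. Its fibers define a quasi-finite morphism $W^\circ\to\Hilb(X)$. Let $W$ be the normalization in $E$ of the closure of the image. Then $W$ is projective and finite over $\Hilb(X)$, and we may assume that $W^\circ$ is open in $W$. Let $\Y\subseteq X\times W$ be the pullback of the universal family. It is flat over $W$ with generic fiber $X_\eta$, so it is integral and $\Y\to X$ is birational. Its closed fibers have dimension $d$ and Euler characteristic $1$. They are connected, since $W$ is normal and $H^0(X_\eta,\O_{X_\eta})=E$.

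We check that these fibers are invariant. Let $\Y_m\subseteq X_m\times W$ be the image of $\Y$ with its reduced structure, and let $\Y'\subseteq X\times W$ be the preimage of $\Y_m$. Since $E\subseteq K_m$, the morphism $f$ factors through $\rho_m$. Hence both $\Y$ and $\Y'$ coincide with the graph of $f$ over $W^\circ$. Moreover, $\Y'$ is finite and flat over the integral scheme $\Y_m$, so all its associated points lie over $W^\circ$. Thus $\Y'=\Y$, and the fibers are invariant.

By Lemma~\ref{lem:leaf}, $\Y\to W$ is smooth, and its fibers through a given point of $X$ all define the same point of $\Hilb(X)$. Hence $\Y\to X$ is finite and birational, so it is an isomorphism. We obtain a smooth surjective morphism $f:X\to W$, and $W$ is smooth because $X$ is. All fibers are rationally chain connected, since this property specializes in proper equidimensional families \cite[IV.3.5.2]{Kol96}. The subbundles $f^*\Omega^1_W$ and $\G$ of $\Omega^1_X$ agree generically, and hence everywhere. Therefore $\Omega^1_W\cong f_*\G$ is trivial.

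For arbitrary $k$, choose an uncountable algebraically closed extension $k'$, and construct $f':X_{k'}\to W'$ as above. The Albanese map of $X_{k'}$ contracts rational curves, so it factors through $f'$. Hence every element of $\Pic^0(X_{k'})$ comes from $\Pic^0(W')$. As $X$ and $X_{k'}$ have the same N\'eron--Severi group, some line bundle on $X$ becomes, over $k'$, the pullback of an ample line bundle on $W'$. This line bundle is semi-ample, and the fibration $f:X\to W$ which it defines has base change $f'$. The properties shown so far descend to $k$. The finite group $\Pic(X)[p]$ does not change under this extension, so its order is $p^{\dim W}$.

It remains to treat the Frobenius push-forwards. Write $q=p^e$ and $F^e_*\O_X=\bigoplus_i\theta_i$. Then $F^e_*\O_W=\bigoplus_if_*\theta_i$, so each $f_*\theta_i$ is locally free. If $\theta_i$ has a nonzero section on the generic fiber, then it is trivial there, because $\theta_i^{-q}$ also has one. Hence $f_*\theta_i$ has rank at most one, and $F^e_*\O_W$ is totally decomposable. Since $K_W\sim0$, all summands of $F^e_*\O_W$ are $q$-torsion \cite[Lemma 4.4]{ST16}. Thus $f^*F^e_*\O_W$ maps isomorphically onto $\B_{G'}$, where $G':=f^*\Pic(W)[q]$. By Lemma~\ref{lem:summands} (4), $F^e_*\O_Y$ is totally decomposable for each closed fiber $Y$. In particular, $Y$ is $F$-split, and it is simply connected by Lemma~\ref{lem:chi}.
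\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f:X\to W$ as in Theorem~\ref{thm:fibration}. Since $K_W\sim0$ and $p^e>2$, Theorem~\ref{thm:ES} shows that $W$ is an ordinary abelian variety. Every morphism from $X$ to an abelian variety contracts the fibers of $f$, and so factors through $f$. Hence $f$ is the Albanese map.
\end{proof}

\section{Non-toric examples}\label{section:eg}
In this section, we prove Theorem~\ref{thm:examples}. The idea is to blow up a variety with an action of $\mathbb G_m^2$ along several centers, in such a way that omitting any one of $N$ given centers yields a toric bundle. Each weight space of $F^e_*\O_X$ will be unaffected by one of these centers.

Set $q:=p^e$ and $N:=q+q/p$. Let $w_1,\ldots,w_N\in\Z^2$ be the primitive vectors
$$(1,a)\quad(0\le a<q)\qquad\text{and}\qquad(pb,1)\quad(0\le b<q/p).$$
They have the following property:
\begin{equation}\label{eq:cover}
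\text{for each $u\in\Z^2$, there is a $j\in\{1,\ldots,N\}$ with $\langle u,w_j\rangle\equiv0\bmod q$.}
\end{equation}
Indeed, we may assume that $u=(u_1,u_2)$ is not divisible by $p$. If $p\nmid u_2$, we can solve $u_1+au_2\equiv0$. Otherwise $p\nmid u_1$, and we can solve $pbu_1+u_2\equiv0$.

Set $w_0:=(-1,0)$. Let $S$ be a smooth projective toric surface whose fan contains the rays spanned by $w_0,\ldots,w_N$, no two of them adjacent. The corresponding invariant curves $C_0,\ldots,C_N$ are pairwise disjoint.

Let $B$ be a point or an ordinary elliptic curve, and let $I$ be $\{1,\ldots,N\}$ or $\{0,\ldots,N\}$. Let $\V$ be a vector bundle on $B$ with line subbundles $\M_i$ $(i\in I)$ satisfying the following conditions:
\begin{itemize}
\item Each $\M_i$ is the $q$-th power of a line bundle.
\item $\V=\bigoplus_{i\in I\setminus\{j\}}\M_i$ for every $j\in\{1,\ldots,N\}$.
\end{itemize}
Let $Q:=\mathrm{Proj}_B\,\mathrm{Sym}\,\V$, and let $Z_i\subset Q$ be the relative hyperplane defined by $\M_i$. We define $X$ to be the blow-up of $Q\times S$ along the disjoint smooth subvarieties $Z_i\times C_i$ $(i\in I)$.

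\begin{prop}\label{prop:blowup}
With this notation, $F^e_*\O_X$ is totally decomposable.
\end{prop}
\begin{proof}
For $1\le j\le N$, let $X^j$ be the blow-up of $Q\times S$ along all centers except the $j$-th, and let $\pi_j:X\to X^j$ be the remaining blow-up. Let $K$ be the common function field. The torus $\mathbb G_m^2$ of $S$ acts on each $X'\in\{X,X^1,\ldots,X^N\}$, and its subgroup scheme $\mu_q^2$ acts $\O_{X'}$-linearly on $F^e_*\O_{X'}$. Writing $\chi^u$ for the character given by $u$, we get the weight decomposition
$$F^e_*\O_{X'}=\bigoplus_{u\in(\Z/q\Z)^2}\E_u(X'),\qquad\E_u(X'):=F^e_*\O_{X'}\cap\big(K^q\cdot K(Q)\big)\chi^u.$$

We first show that each $\E_u(X^j)$ is totally decomposable. By the second condition on $\V$, the variety $X^j$ is, over small open subsets $U\subseteq B$, of the form $U\times Y$ for a smooth projective toric variety $Y$. The bundle $F^e_*\O_Y$ is the direct sum of the line bundles $F^e_*\O_Y\cap K(Y)^q\chi$, where $\chi$ runs over the characters of the torus of $Y$ modulo $q$-th powers; this is clear on each affine toric chart. Likewise, $F^e_*\O_B$ is a direct sum of line bundles $F^e_*\O_B\cap K(B)^qs$. Hence, over $U$,
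$$F^e_*\O_{X^j}=\bigoplus_{s,\chi}\big(F^e_*\O_{X^j}\cap K^qs\chi\big).$$
By the first condition on $\V$, we can choose the trivializations so that the transition functions multiply each $\chi$ by a $q$-th power. The lines $K^qs\chi$ are then independent of $U$, and the decomposition holds globally. Each summand lies in one weight space, which proves the claim.

Next, fix $u$, and choose $j$ as in \eqref{eq:cover}. We show that the natural map $\pi_j^*\E_u(X^j)\to\E_u(X)$ is an isomorphism, which will finish the proof. It suffices to work near a point of $Z_j\times C_j$, where $X^j$ agrees with $Q\times S$. Take local coordinates $t_1,\ldots,t_l$ on $Q$ with $Z_j=\{t_1=0\}$, and toric coordinates $z,z'$ on $S$ with $C_j=\{z=0\}$. By the choice of $j$, the character $\chi^u$ is a $q$-th power times $z'^c$ for some $0\le c<q$. So $\E_u(X^j)$ has the basis
\begin{equation}\label{eq:basis}
t_1^{a_1}\cdots t_l^{a_l}z'^c\qquad(0\le a_i<q).
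\end{equation}
The blow-up is covered by two charts, with coordinates
$$(t_1,t_2,\ldots,t_l,z/t_1,z')\quad\text{and}\quad(t_1/z,t_2,\ldots,t_l,z,z').$$
On each chart, a basis of $\E_u(X)$ is given by the monomials of weight $u$ with exponents less than $q$. On the first chart, such a monomial does not involve $z/t_1$. On the second, it has the same exponent in $t_1/z$ and in $z$. In both cases, we obtain exactly the elements \eqref{eq:basis}.
\end{proof}

To distinguish the resulting varieties, we look at group actions.

\begin{lem}\label{lem:orbits}
Let $b\in B$ be a closed point. Suppose that the $\#I$ hyperplanes $Z_{i,b}$ in $Q_b\cong\PP^{\#I-2}$ are in general position. If a smooth connected algebraic group acts on the fiber $X_b$, then all its orbits have dimension at most two.
\end{lem}
\begin{proof}
The projection $\varphi:X_b\to Q_b$ is proper with $\varphi_*\O_{X_b}=\O_{Q_b}$. By Blanchard's lemma \cite[Theorem 7.2.1]{Bri17}, an action of a connected group descends along such a morphism. The fibers of $\varphi$ are surfaces, and they are reducible exactly over $\bigcup_iZ_{i,b}$. So the group preserves each $Z_{i,b}$. An automorphism of $\PP^m$ that preserves each of $m+2$ hyperplanes in general position is trivial. Hence every orbit lies in a fiber of $\varphi$.
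\end{proof}

Together with Proposition~\ref{prop:blowup}, the next two examples prove Theorem~\ref{thm:examples} (1) and (2), respectively.

\begin{eg}
Let $B$ be a point and $I=\{1,\ldots,N\}$. Let $\V$ be the vector space generated by $t_1,\ldots,t_N$ with the single relation $t_1+\cdots+t_N=0$, and let $\M_i:=kt_i$. Then $X$ is a blow-up of $\PP^{N-2}\times S$, so it is rational of dimension $N\ge3$. By Lemma~\ref{lem:orbits}, no connected algebraic group acts on $X$ with a dense orbit. In particular, $X$ is not toric.
\end{eg}

\begin{eg}
Let $B$ be an ordinary elliptic curve with origin $o$, and let $I=\{0,\ldots,N\}$. Set $\M_0:=\O_B(q\cdot o)$ and $\M_i:=\O_B$ for $i\ge1$. Let $\sigma$ be a section of $\M_0$ that vanishes only at $o$, and let $\V$ be the cokernel of
$$(\sigma,1,\ldots,1):\O_B\to\M_0\oplus\M_1\oplus\cdots\oplus\M_N.$$
The two conditions on $\V$ hold, and $\dim X=N+2$. The fibers of $X\to B$ are smooth rational varieties, so this is the Albanese map.

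The hyperplanes $Z_{i,b}\subset\PP^{N-1}$ are defined by linear forms $t_0,\ldots,t_N$ with the single relation $\sigma(b)t_0+t_1+\cdots+t_N=0$. For $b\ne o$, they are in general position, and Lemma~\ref{lem:orbits} applies. For $b=o$, rescaling $t_0$ preserves all of them, so $\mathbb G_m\times\mathbb G_m^2$ acts on $X_o$ with a three-dimensional orbit. Therefore $X_o\not\cong X_b$ for every $b\ne o$.
\end{eg}

\end{document}
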